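\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\pd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\mg}{\operatorname{mg}}
\newcommand{\Int}{\operatorname{int}}

\begin{document}

\title{Summands without one-handles are absorbed by two-handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a closed 4--manifold that can be built without 1--handles. We show that if a 4--manifold $M$ has a handle decomposition with enough 2--handles, then $M\#X$ has one with the same numbers of 1--handles and 3--handles. In particular, the number of such handles needed to build $\#^nX$ is bounded independently of $n$. We deduce that the multisection genus of $\#^nX$ is $O(\log n)$ if $b_2(X)>0$ and $O(\sqrt n)$ otherwise, which partially answers a question of Islambouli and Naylor. As a corollary, connected sums of homotopy 4--spheres given by R--links of bounded tunnel number are given by R--links with a bounded number of components.
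\end{abstract}
\maketitle

\section{Introduction}

By a theorem of Haken, the Heegaard genus of closed 3--manifolds is additive under connected sum \cite{haken}. In other words, each summand of a 3--manifold must bring its own handles. This paper shows that a large class of summands in dimension four need not do so.

For a closed, smooth 4--manifold $X$, let $\eps(X)$ be the least total number of 1--handles and 3--handles in a handle decomposition of $X$. The least number of critical points of a Morse function on $X$ is then $\chi(X)+2\eps(X)$. We call $X$ \emph{geometrically simply connected} if it can be built without 1--handles. Problem 4.18 of Kirby's list \cite{kirby} asks whether every closed, simply connected $X$ is geometrically simply connected, and whether $\eps(X)=0$. In view of Haken's theorem, one might hope to detect a failure of the second property by amplifying it.

\begin{question}\label{q:handles}
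For a simply connected 4--manifold $X$, how does $\eps(\#^nX)$ grow with $n$?
\end{question}

Islambouli and Naylor proposed a version of this strategy in terms of \emph{multisections} \cite{IN}, which generalize the trisections of Gay and Kirby \cite{GK}. A genus $h$ multisection decomposes $X$ into a cyclic sequence of 4--dimensional 1--handlebodies, called sectors. Consecutive sectors meet in genus $h$ handlebodies with a common boundary $\Sigma$, other pairs meet only in $\Sigma$, and the two handlebodies in the boundary of each sector form a Heegaard splitting of it. The least such $h$ is the \emph{multisection genus} $\mg(X)$. It satisfies $\eps(X)\le 2\mg(X)$.

\begin{question}\cite[Question 5.6]{IN}\label{q:IN}
Is there a simply connected 4--manifold $X$ for which $\mg(\#^nX)$ is unbounded?
\end{question}

If $\eps(X)=0$, then $\mg(\#^nX)$ is bounded, by \cite[Lemma 5.4]{IN} and \cite{MSZ}. Without this hypothesis, the only general bounds that we know of for either quantity are the linear ones coming from subadditivity.

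Our main result applies to every geometrically simply connected $X$. The 2--handles of such a manifold are attached along a link in $S^3$, which we may take to be nonempty.

\begin{theorem}\label{thm:main}
Let $X$ be a closed 4--manifold built without 1--handles, with 2--handles attached along a link of tunnel number $t$. If a compact 4--manifold $M$ has a handle decomposition with at least $t+1$ 2--handles, then $M\#X$ has a handle decomposition with $b_2(X)$ more 2--handles and the same number of handles of every other index.
\end{theorem}

Nothing is assumed about how the 2--handles of $M$ are knotted, linked, or framed. In particular, $M$ need not contain an $S^2\times S^2$ or $\pm\CP^2$ summand, and the theorem can be iterated. This answers Question \ref{q:handles} for geometrically simply connected manifolds.

\begin{corollary}\label{cor:bounded}
Let $X$ and $t$ be as in Theorem \ref{thm:main}.
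\begin{enumerate}
\item For every $n\geq 1$, the manifold $\#^nX$ can be built with no 1--handles and $t+1-b_2(X)$ 3--handles.
\item If $\eps(M)=0$ and $b_2(M)\ge t+1$, then $\eps(M\#X)=0$.
\end{enumerate}
\end{corollary}
\begin{proof}
A link of tunnel number $t$ has at most $t+1$ components. After adding canceling pairs of 2-- and 3--handles, we may therefore suppose that $X$ has exactly $t+1$ 2--handles, and hence $t+1-b_2(X)$ 3--handles. Applying Theorem \ref{thm:main} $n-1$ times gives (1). Statement (2) is a special case of the theorem.
\end{proof}

Each application of Theorem \ref{thm:main} makes the attaching link more complicated, so the corollary does not by itself control the multisection genus. By arranging the applications in a tree of small depth, we obtain the following.

\begin{theorem}\label{thm:genus}
If $X$ is closed and geometrically simply connected, then
\[
\mg(\#^nX)=\begin{cases} O(\log n) & \text{if } b_2(X)>0,\\ O(\sqrt n) & \text{if } b_2(X)=0.\end{cases}
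\]
\end{theorem}
\begin{proof}
The first case is Proposition \ref{prop:log}, and the second is Proposition \ref{prop:sqrt}.
\end{proof}

This falls short of a full answer to Question \ref{q:IN}. We do not prove that $\mg(\#^nX)$ is bounded, and our method does not apply if $X$ requires 1--handles. Nor do we settle either part of Kirby's problem.

The case $b_2(X)=0$ has a translation into Dehn surgery. An \emph{R--link} is a $c$--component link $L\subset S^3$ whose 0--surgery is $\#^c(S^1\times S^2)$. It determines a homotopy 4--sphere $X_L$ with no 1--handles; see \cite{GST,MZ} for many examples.

\begin{corollary}\label{cor:Rlinks}
If $L_1,\dots,L_n$ are R--links of tunnel number at most $t$, then there is an R--link $L$ with $t+1$ components such that $X_L\cong X_{L_1}\#\cdots\#X_{L_n}$.
\end{corollary}

The proof of Theorem \ref{thm:main} starts from the observation that any $g$ 2--handles, together with a collar on a neighborhood of their attaching circles and some connecting arcs, form a 4--ball whose boundary has a genus $g$ Heegaard splitting. We exchange this ball for a punctured copy of $X$. The closest earlier constructions are the bisections and subsection operations of \cite{IN}, and the passage between handles and trisections in \cite{GK,MSZ}. Lemmas \ref{lem:exist} and \ref{lem:multi} below are versions of these. On fundamental groups, the exchange substitutes relators into a presentation of the trivial group, a classical device associated with B.~H.~Neumann (see \cite{rapaport}).

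\subsection{Organization}\

Section \ref{sec:prelims} fixes notation and states the classical results that we use. Section \ref{sec:models} proves Theorem \ref{thm:main}. In Section \ref{sec:sweeps}, we keep track of Heegaard surfaces during the construction, and in Sections \ref{sec:log} and \ref{sec:sqrt}, we prove the two cases of Theorem \ref{thm:genus}. Section \ref{sec:Rlinks} proves Corollary \ref{cor:Rlinks} and discusses additivity.

\section{Preliminaries on traces and handlebodies}\label{sec:prelims}

All 3-- and 4--manifolds are smooth, compact, connected, and oriented, diffeomorphisms preserve orientation, and corners are smoothed without comment. Handle decompositions have a single 0--handle, and handles are attached in order of index. If $X$ is a closed 4--manifold, then $X^\circ$ is the complement of an open 4--ball in $X$. We set $\#^0X=S^4$.

Let $N$ be a 3--manifold, possibly with boundary, and let $L\subset\Int N$ be a framed link. We write $N(L)$ for the result of surgery on $L$. The \emph{trace} $W(N,L)$ is obtained from $N\times[0,1]$ by attaching 2--handles along $L\times\{1\}$. Its boundary consists of the \emph{bottom} $N\times\{0\}$, the \emph{side} $\pd N\times[0,1]$, and the \emph{top} $N(L)$. When $N$ and $N(L)$ are handlebodies, the bottom and the top give a Heegaard splitting of $\pd W(N,L)$, and the side is a collar of the Heegaard surface.

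A link in $N(L)$ can be isotoped off the surgery solid tori. Thus the stacked traces of any finite sequence of surgeries form the trace of a single framed link in $N$.

A link $K$ in a handlebody $V$ is a \emph{core link} if there is a boundary connected sum decomposition
\[
V=(S^1\times D^2)\,\natural\cdots\natural\,(S^1\times D^2)\,\natural\,V',
\]
where $V'$ is a handlebody, possibly a ball, and $K$ consists of the cores of the displayed solid tori. We write $|K|$ for its number of components. A core link in $V$ remains one in $V\natural V''$ for any handlebody $V''$.

\begin{lemma}\label{lem:core}
Let $K$ be a framed core link in a genus $h$ handlebody $V$. Then $V(K)$ is a handlebody, and $W(V,K)\cong\natural^{h-|K|}(S^1\times B^3)$. If $K=K'\sqcup K''$, then $K''$ is a core link in $V(K')$.
\end{lemma}
\begin{proof}
Surgery on the core of a solid torus gives a solid torus, which proves the first and last claims. The product $V\times[0,1]$ is a 4--ball with $h$ 1--handles, and the 2--handles attached along $K$ cancel $|K|$ of them.
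\end{proof}

The \emph{tunnel number} of a link $J$ in a closed 3--manifold is the least number $t$ of arcs that can be attached to $J$ so that the exterior of the resulting graph is a handlebody. It depends only on the exterior of $J$. A regular neighborhood of the graph is one side of a genus $t+1$ Heegaard splitting, and it contains $J$ as a core link.

A \emph{splitting of excess $s$} of a genus $g$ handlebody $U$ is a genus $g+s$ handlebody $V\subset\Int U$ such that $U\setminus\Int V$ is a compression body with positive boundary $\pd V$ and negative boundary $\pd U$. The \emph{standard} one is obtained by shrinking $U$ into its interior and attaching $s$ small unknotted 1--handles.

We use four classical theorems.

\begin{theorem}\cite{haken,waldhausen}\label{thm:wald}
Any two genus $g$ Heegaard splittings of $\#^k(S^1\times S^2)$, $k\ge0$, are related by a diffeomorphism that respects the order of the handlebodies.
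\end{theorem}

\begin{theorem}\cite{ST}\label{thm:ST}
Every splitting of a handlebody is isotopic to the standard splitting of the same excess.
\end{theorem}

\begin{theorem}\cite{LP}\label{thm:LP}
Every diffeomorphism of $\#^k(S^1\times S^2)$ extends over $\natural^k(S^1\times B^3)$.
\end{theorem}

\begin{theorem}\cite{cerf}\label{thm:cerf}
Every diffeomorphism of $S^3$ is isotopic to the identity.
\end{theorem}

\section{Models of a 4--manifold in a handlebody}\label{sec:models}

A \emph{genus $g$ model} for a closed 4--manifold $X$ is a genus $g$ handlebody $U$ together with a framed link $L\subset U$ such that $U(L)$ is a handlebody and $W(U,L)\cong X^\circ$. For example, a $g$--component core link with any framing gives a model for $S^4$.

A model gives a handle decomposition of $X$ with no 3--handles. Turning it upside down shows that $X$ is geometrically simply connected. Comparing Euler characteristics then gives
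\begin{equation}\label{eq:count}
|L|=g+b_2(X).
\end{equation}
Conversely, every geometrically simply connected manifold has a model.

\begin{lemma}\label{lem:exist}
If $X$ and $t$ are as in Theorem \ref{thm:main}, then $X$ has a model of genus $g=t+1$.
\end{lemma}
\begin{proof}
Turn the decomposition upside down and delete the original 0--handle. Then $X^\circ$ is obtained from $Z\cong\natural^k(S^1\times B^3)$ by attaching 2--handles along a link $J\subset\pd Z$ with the same exterior as the original attaching link. Hence there is a genus $g$ Heegaard splitting $\pd Z=H\cup V$ such that $J$ is a core link in $V$. In particular, $g\ge k$.

Let $U$ be a genus $g$ handlebody, and let $K\subset U$ be a framed core link with $g-k$ components. By Lemma \ref{lem:core}, $W(U,K)\cong Z$, and the bottom and top of $W(U,K)$ give a genus $g$ Heegaard splitting of its boundary. By Theorems \ref{thm:wald} and \ref{thm:LP}, there is a diffeomorphism $W(U,K)\to Z$ taking the top $U(K)$ to $V$.

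Use this diffeomorphism to regard $J$ as a framed link in $U(K)$, isotope it off the surgery solid tori, and set $L=K\cup J$. Then $W(U,L)\cong X^\circ$. Moreover, $U(L)\cong V(J)$ is a handlebody by Lemma \ref{lem:core}.
\end{proof}

The next lemma says that a genus $g$ model can stand in for any $g$ 2--handles.

\begin{lemma}\label{lem:exchange}
Let $N$ be a 3--manifold, let $T\subset\Int N$ be a genus $g$ handlebody, and let $K\subset T$ be a framed core link with $g$ components. Let $(U,L)$ be a genus $g$ model for $X$. Then there is a diffeomorphism $f\colon U\to T$ and a diffeomorphism
\[
W(N,f(L))\longrightarrow W(N,K)\#X
\]
that is the identity on the bottom and on $(N\setminus\Int T)\times[0,1]$. In particular, it restricts to a diffeomorphism $N(f(L))\to N(K)$ that is the identity outside $T$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:core}, $W(T,K)$ is a 4--ball. Thus the boundaries of $W(U,L)$ and $W(T,K)$ are both 3--spheres, and each has a genus $g$ Heegaard splitting into bottom and top. By Theorem \ref{thm:wald}, there is a diffeomorphism
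\[
\varphi\colon\pd W(U,L)\to\pd W(T,K)
\]
taking bottom to bottom and top to top. Let $f\colon U\to T$ be its restriction to the bottom. By uniqueness of collars, we may assume that $\varphi=f\times\mathrm{id}$ on the side.

Both $W(U,L)$ and $W(T,K)\#X$ are diffeomorphic to $X^\circ$. By Theorem \ref{thm:cerf}, a diffeomorphism between them can be altered in a collar so that it agrees with $\varphi$ on the boundary. Identifying $U$ with $T$ by $f$, we obtain a diffeomorphism
\[
W(T,f(L))\to W(T,K)\#X
\]
that is the identity on the bottom and the side. Extend it by the identity over $(N\setminus\Int T)\times[0,1]$.
\end{proof}

\begin{proposition}\label{prop:absorb}
Suppose that $X$ has a genus $g$ model. Let $J$ be a framed link with at least $g$ components in a 3--manifold $N$. Then there is a framed link $J'\subset N$ with $|J'|=|J|+b_2(X)$ and a diffeomorphism $W(N,J')\to W(N,J)\#X$ that is the identity on the bottom and the side.
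\end{proposition}
\begin{proof}
Write $J=K\sqcup J_0$ with $|K|=g$. Join the components of $K$ by $g-1$ arcs disjoint from $J_0$ to form a connected graph. Let $T$ be a regular neighborhood of this graph that misses $J_0$. Then $T$ is a genus $g$ handlebody, and $K$ is a core link in $T$.

Apply Lemma \ref{lem:exchange} to a model $(U,L)$ for $X$, and set $J'=f(L)\sqcup J_0$. The diffeomorphism of that lemma is the identity near $J_0\times\{1\}$, so it extends over the 2--handles attached along $J_0$. The number of components is given by \eqref{eq:count}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $N$ be the boundary of the union of the 0-- and 1--handles of $M$, and let $J\subset N$ be the attaching link of the 2--handles. By Lemma \ref{lem:exist}, Proposition \ref{prop:absorb} applies with $g=t+1$. Attach 2--handles along $J'$ in place of $J$, and then attach the 3-- and 4--handles of $M$ using the resulting diffeomorphism $N(J')\to N(J)$. The outcome is $M\#X$.
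\end{proof}

We record one more consequence for later use.

\begin{lemma}\label{lem:powers}
If $X$ has a genus $g$ model, then so does $\#^nX$ for every $n\ge0$.
\end{lemma}
\begin{proof}
The case $n=0$ is given by a core link. If $(U,J)$ is a genus $g$ model for $\#^nX$, then $|J|\ge g$ by \eqref{eq:count}. Proposition \ref{prop:absorb} gives a link $J'\subset U$ with $W(U,J')\cong(\#^{n+1}X)^\circ$, and $U(J')\cong U(J)$ is a handlebody.
\end{proof}

\section{Sweeps and Heegaard surfaces}\label{sec:sweeps}

To build a multisection, we attach the 2--handles of a model a few at a time, keeping each group in good position with respect to one surface.

A \emph{sweep of genus $g$ and excess $s$} consists of a genus $g$ handlebody $U_0$, a splitting $V_0\subset U_0$ of excess $s$, and framed links $L_1,\dots,L_r$, $r\geq 1$, with the following property: for each $i$, the link $L_i$ is a core link in $V_{i-1}$, where
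\[
V_i=V_{i-1}(L_i)\qquad\text{and}\qquad U_i=U_{i-1}(L_i).
\]
We call the links $L_i$ the \emph{steps}. Each $V_i$ is a handlebody, and the compression body $U_i\setminus\Int V_i$ does not depend on $i$. The intermediate manifolds $U_i$ need not be handlebodies.

The sweep is a \emph{sweep for $X$} if $U_r$ is a handlebody and the union of the traces $W(U_{i-1},L_i)$ is diffeomorphic to $X^\circ$. Such a sweep determines a genus $g$ model for $X$, so Lemma \ref{lem:exchange} applies to it.

\begin{lemma}\label{lem:multi}
If $X$ has a sweep of genus $g$ and excess $s$, then $\mg(X)\le g+s$.
\end{lemma}
\begin{proof}
Let $X_0=U_0\times[0,1]\cong\natural^g(S^1\times B^3)$, and regard $V_0$ as lying in its top. The complement $H=\pd X_0\setminus\Int V_0$ is a handlebody glued to the negative boundary of a compression body, so it is a handlebody. Thus $\Sigma=\pd V_0$ is a genus $g+s$ Heegaard surface for $\pd X_0$.

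For $1\le i\le r$, let $X_i$ be $W(V_{i-1},L_i)$ with its side collapsed to $\Sigma$. By Lemma \ref{lem:core}, $X_i$ is a 4--dimensional 1--handlebody with boundary $V_{i-1}\cup_\Sigma V_i$. Gluing $X_i$ along $V_{i-1}$ has the effect of attaching 2--handles along $L_i$. Therefore $X_0\cup\dots\cup X_r\cong X^\circ$, with boundary $H\cup_\Sigma V_r$. Adding a 4--ball $X_{r+1}$ gives a multisection of $X$ with central surface $\Sigma$.
\end{proof}

\begin{lemma}\label{lem:easy}\
\begin{enumerate}
\item Every model $(U,L)$ is a one-step sweep of some excess.
\item A sweep of excess $s$ gives a sweep with the same steps and any larger excess.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), choose a Heegaard splitting of the exterior of $L$ in $U$ into two compression bodies, one containing $\pd U$ and the other containing the tori around $L$. The union of the second compression body with a neighborhood of $L$ is a handlebody in which $L$ is a core link.

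For (2), attach small unknotted 1--handles to $V_0$ inside $U_0\setminus\Int V_0$. This replaces each $V_i$ by its boundary connected sum with some solid tori, so each step remains a core link.
\end{proof}

The following proposition is the main estimate. Its point is that the excess in the conclusion does not depend on $m$: the stabilizations used to insert one summand can be used again for the next.

\begin{proposition}\label{prop:compose}
Suppose that $P$ has a one-step sweep of genus $G$ and excess $s$ whose step has at least $mg$ components. Suppose that each of $Y_1,\dots,Y_m$ has a sweep of genus $g$ and excess at most $s'$. Then $P\#Y_1\#\cdots\#Y_m$ has a sweep of genus $G$ and excess $s+s'$.
\end{proposition}

We first treat a single summand.

\begin{lemma}\label{lem:one}
Let $K$ be a framed core link with $g$ components in a handlebody $A$, and let $B\subset A$ be any splitting of excess $s'$. Suppose that $Y$ has a sweep of genus $g$ and excess $s'$. Then there is a sweep starting at $(A,B)$ whose trace is diffeomorphic to $W(A,K)\#Y$, relative to the bottom and the side. Under this diffeomorphism, its last pair is $(A(K),B')$, where $B'$ is a splitting of $A(K)$ of excess $s'$.
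\end{lemma}
\begin{proof}
By Theorem \ref{thm:ST}, any two choices of $B$ differ by an isotopy of $A$ supported in its interior. It therefore suffices to prove the lemma for one choice.

Since $K$ is a core link, a shrunken copy of $A$ can be written as the union of two disjoint handlebodies $T,T'\subset\Int A$ and a 1--handle joining them, where $T$ has genus $g$ and contains $K$ as a core link. Apply Lemma \ref{lem:exchange} with $N=A$, and use $f$ to carry the sweep for $Y$ into $T$. Let $E_0\subset T$ be its splitting, let $L_1,\dots,L_r$ be its steps, and put $E_i=E_{i-1}(L_i)$. Regarded as surgeries in $A$, these steps have trace $W(A,K)\#Y$.

By Theorem \ref{thm:ST}, after an isotopy of the sweep supported in $\Int T$, the handlebody $E_0$ is a shrunken copy of $T$ with $s'$ small unknotted 1--handles. Extend the 1--handle joining $T'$ to $T$ across the collar of $\pd T$ until it reaches $E_0$, avoiding the small handles. This produces a handlebody
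\[
B=E_0\,\natural\,T'\subset A,
\]
which is the standard splitting of $A$ of excess $s'$. Since $L_i$ is a core link in $E_{i-1}$, it is a core link in $E_{i-1}\natural T'$. Hence the $L_i$ are the steps of a sweep starting at $(A,B)$.

The last manifold of this sweep is identified with the handlebody $A(K)$. It contains the handlebody $B'=E_r\natural T'$, whose complement is the original compression body $A\setminus\Int B$. So $B'$ is a splitting of $A(K)$ of excess $s'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:compose}]
By Lemma \ref{lem:easy}(2), we may assume that the sweeps for the $Y_j$ all have excess exactly $s'$. Let $(U,V,L)$ be the one-step sweep for $P$, and write
\[
L=K_1\sqcup\dots\sqcup K_m\sqcup K_{m+1},
\]
where $|K_j|=g$ for $j\le m$ and $K_{m+1}$ may be empty. Set $A_0=V$ and $A_j=A_{j-1}(K_j)$. By Lemma \ref{lem:core}, each $A_j$ is a handlebody, and $K_j$ is a core link in $A_{j-1}$.

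Choose a splitting $B_0\subset A_0$ of excess $s'$. For $j=1,\dots,m$ in turn, Lemma \ref{lem:one} gives a sweep from $(A_{j-1},B_{j-1})$ to a pair $(A_j,B_j)$, with trace $W(A_{j-1},K_j)\#Y_j$, such that $B_j$ is again a splitting of excess $s'$. Finally, $B_m$ is standard by Theorem \ref{thm:ST}, so $K_{m+1}$ can be isotoped in $A_m$ to a core link in $B_m$. Use it as a last step.

Concatenate these sweeps, and regard all of the surgeries as taking place in $U$. The complement of $B_0$ in $U$ is obtained by gluing the positive boundary of the compression body $U\setminus\Int V$ to the negative boundary of the compression body $V\setminus\Int B_0$. It is therefore a compression body, and $B_0$ is a splitting of $U$ of excess $s+s'$. The last manifold of the resulting sweep is the handlebody $U(L)$, and its trace is
\[
W(U,L)\#Y_1\#\cdots\#Y_m\cong(P\#Y_1\#\cdots\#Y_m)^\circ.\qedhere
\]
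\end{proof}

For the next two sections, fix a geometrically simply connected $X$ and a genus $g\ge1$ model for it. Let $\sigma(n)$ be the least excess of a genus $g$ sweep for $\#^nX$. This is finite by Lemmas \ref{lem:powers} and \ref{lem:easy}(1), and $\sigma(0)=0$.

\section{The case in which $b_2(X)>0$}\label{sec:log}

Here an insertion creates more 2--handles than it consumes, so the insertions can be arranged in a binary tree.

\begin{proposition}\label{prop:log}
If $b_2(X)>0$, there are constants $c$ and $s$ such that
\[
\mg(\#^nX)\le g+c+s(1+\log_2n)\qquad\text{for all } n\ge1.
\]
\end{proposition}
\begin{proof}
Let $a=\lceil g/b_2(X)\rceil$ and $P=\#^aX$. By Lemma \ref{lem:powers} and \eqref{eq:count}, $P$ has a genus $g$ model with at least $2g$ components. By Lemma \ref{lem:easy}(1), this model is a one-step sweep of some excess $s$. Let $c$ be the largest value of $\sigma(n)$ for $0\le n<a$.

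We show by induction that $\sigma(n)\le c+s(1+\log_2n)$ for $n\geq1$. This is clear if $n<a$. If $n\ge a$, write $n-a=n_1+n_2$ with $0\le n_j\le n/2$, which is possible because $a\ge1$. Then $\sigma(n_j)\le c+s\log_2n$, either by induction or because $n_j=0$. Since
\[
\#^nX=P\,\#\,(\#^{n_1}X)\,\#\,(\#^{n_2}X),
\]
Proposition \ref{prop:compose} with $G=g$ and $m=2$ gives
\[
\sigma(n)\le s+\max\{\sigma(n_1),\sigma(n_2)\}\le c+s(1+\log_2n).
\]
Lemma \ref{lem:multi} completes the proof.
\end{proof}

\section{The case in which $b_2(X)=0$}\label{sec:sqrt}

Now $X$ is a homotopy 4--sphere, and insertions do not change the number of 2--handles. The tree can branch only at its root, so we balance its width against its depth.

\begin{proposition}\label{prop:sqrt}
If $b_2(X)=0$, there is a constant $s$ such that
\[
\mg(\#^nX)\le(g+s)\lceil\sqrt n\,\rceil\qquad\text{for all } n\ge1.
\]
\end{proposition}
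\begin{proof}
The model for $X$ has $g$ components and is a one-step sweep of some excess $s$. Proposition \ref{prop:compose} with $P=X$ and $m=1$ gives $\sigma(j+1)\le s+\sigma(j)$. Hence $\sigma(j)\le js$ for all $j$.

Let $m=\lceil\sqrt n\,\rceil$, and write $n=n_1+\dots+n_m$ with $0\le n_j\le m$. Each $Y_j=\#^{n_j}X$ has a sweep of genus $g$ and excess at most $ms$. A core link with $mg$ components in a genus $mg$ handlebody is a one-step sweep for $S^4$ of excess zero. Applying Proposition \ref{prop:compose} with $P=S^4$, we obtain a sweep for $\#^nX$ of genus $mg$ and excess $ms$. Now apply Lemma \ref{lem:multi}.
\end{proof}

\section{R--links, additivity, and homotopy 4--spheres}\label{sec:Rlinks}

If $L$ is an R--link with $c$ components, then $X_L$ is built from a 0--handle, 0--framed 2--handles along $L$, $c$ 3--handles, and a 4--handle. By Theorem \ref{thm:LP}, it depends only on $L$. Conversely, if a closed 4--manifold is built with no 1--handles and equally many 2-- and 3--handles, then its attaching link is an R--link, the framings being zero for homological reasons.

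\begin{proof}[Proof of Corollary \ref{cor:Rlinks}]
Give $S^4$ the handle decomposition with no 1--handles and $t+1$ canceling pairs of 2-- and 3--handles. Apply Theorem \ref{thm:main} to $X_{L_1},\dots,X_{L_n}$ in turn. Since $b_2(X_{L_i})=0$, the number of handles of each index never changes. The attaching link of the final decomposition is the required R--link.
\end{proof}

It follows that a real-valued invariant of homotopy 4--spheres vanishes on every $X_L$ if it is additive under connected sum and its absolute value is bounded by a function of the number of handles. Indeed, its values on $\#^nX_L$ are both linear in $n$ and bounded.

We can also say exactly when the analogue of Haken's theorem holds for the manifolds considered here.

\begin{corollary}
The following statements are equivalent.
\begin{enumerate}
\item $\eps(X\#Y)=\eps(X)+\eps(Y)$ for all closed, geometrically simply connected $X$ and $Y$.
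\item Every closed, geometrically simply connected 4--manifold can be built with neither 1--handles nor 3--handles.
\end{enumerate}
Either statement implies that $X_L\cong S^4$ for every R--link $L$.
\end{corollary}
\begin{proof}
The class of geometrically simply connected manifolds is closed under connected sum, so (2) implies (1). If (1) holds, then $n\,\eps(X)=\eps(\#^nX)$ is bounded by Corollary \ref{cor:bounded}, and hence $\eps(X)=0$. Finally, a homotopy 4--sphere with $\eps=0$ has no 2--handles either, so it is $S^4$ by Theorem \ref{thm:cerf}.
\end{proof}

The assertion that every $X_L$ is standard is equivalent to the Weak Generalized Property R Conjecture \cite{GST}. This also shows that the hypothesis on $M$ in Theorem \ref{thm:main} will be hard to remove: the case in which $M=S^4$ has no 2--handles would prove that conjecture.

\end{document}
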